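# Small Seshadri constants of canonical bundles: finiteness, new values, and the gap at 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Szemberg proved that a Seshadri constant $\varepsilon(K_X,p)\in(0,1)$ on a minimal surface of general type has the form $(m-1)/m$. They asked whether every $m$ occurs, and whether $2/3$ occurs when $K_X^2=2$. We answer both questions: always $m\le 36$, and $2/3$ does occur with $K_X^2=2$. We construct examples for all $3\le m\le 7$ and show that the smallest value greater than $1$ is exactly $8/7$. We also determine all positive values that occur on surfaces with arbitrarily large $K_X^2$.

## 1. Introduction

We work over $\mathbb C$. For a nef line bundle $A$ on a smooth projective surface $X$ and a point $p\in X$, the Seshadri constant is
$$\varepsilon(A,p)=\inf_{C\ni p}\frac{A\cdot C}{\operatorname{mult}_pC},$$
where $C$ runs over integral curves. Let $\Sigma$ be the set of all numbers $\varepsilon(K_X,p)$, where $X$ is a minimal surface of general type and $p\in X$.

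### Previous results

Bauer and Szemberg [BS08, Theorem 1] proved that if $0<\varepsilon(K_X,p)<1$, then $\varepsilon(K_X,p)=(m-1)/m$ for an integer $m\ge2$. Moreover $m\le3$ if $K_X^2\ge2$, and $m=2$ if $K_X^2\ge3$. They showed that $1/2$ occurs, even with $K_X^2$ arbitrarily large. They left two questions open (see also [Pr, §6.7]).

1. Do all the values $(m-1)/m$ occur?
2. Does case (c)(ii) of their theorem occur? This is a surface with $K_X^2=2$ containing an integral curve of canonical degree $2$ and arithmetic genus $3$ with a triple point.

Szemberg [Sz] studied the case of Picard number one. The restriction to the values $(m-1)/m$ was extended to ample adjoint bundles $K_X+L$ with $L$ nef in [BS11, §4], and to arbitrary characteristic in [Mu, §5.1]. See [Rö] for recent work on lower bounds for adjoint bundles. To my knowledge, no upper bound for $m$ and no example with $m\ge3$ was known.

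### New results

**Theorem A.** *Let $X$ be a smooth projective surface and $L$ a nef line bundle, possibly trivial, such that $A=K_X+L$ is nef and big. If $0<\varepsilon(A,p)<1$, then*
$$\varepsilon(A,p)=\frac{m-1}{m}\qquad\text{with}\qquad 2\le m\le 36 .$$
*More precisely, if $m\ge3$, then $L$ is numerically trivial and one of the following holds:*

- *$K_X^2=2$ and $m=3$;*
- *$K_X^2=1$, $p_g(X)\le1$ and $m\le18\,\chi(\mathcal O_X)$.*

So Question 1 has a negative answer. For $L\not\equiv0$, the infinite list of [BS11] reduces to the single value $1/2$.

**Theorem B.**

(a) *Each of $\frac23,\frac34,\frac45,\frac56,\frac67$ equals $\varepsilon(K_X,p)$ for some smooth surface $X$ with $K_X$ ample and $K_X^2=1$, and some $p\in X$.*

(b) *There is a smooth surface $X$ with $K_X$ ample and $K_X^2=2$, and an integral curve $C\in|K_X|$ with a triple point $p$. At this point $\varepsilon(K_X,p)=\frac23$.*

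So Question 2 has a positive answer.

**Theorem C.** *The smallest element of $\Sigma$ greater than $1$ is $8/7$. For every $t<\sqrt2$, the set $\Sigma\cap[0,t]$ is finite.*

In particular, $1$ is the only element of $\Sigma$ in the interval $(35/36,\,8/7)$.

By [BS08], the only value in $(0,1)$ that persists for large $K_X^2$ is $1/2$. Our last result extends this to the whole positive axis. Put
$$\Sigma_\infty=\{\,d/m : d,m\in\mathbb Z_{>0},\ d\ge m(m-1)-2\,\}=\{\tfrac12,1,\tfrac43,\tfrac32,\tfrac53,2,\dots\}.$$

**Theorem D.** *Let $X$ be a minimal surface of general type. If $0<\varepsilon(K_X,p)\le t$ and $K_X^2>t^2(t+3)^2$, then $\varepsilon(K_X,p)\in\Sigma_\infty$. Conversely, every element of $\Sigma_\infty$ occurs on minimal surfaces of general type with arbitrarily large $K_X^2$.*

I do not claim that $36$ is optimal. Whether $(m-1)/m$ occurs for $8\le m\le36$ remains open.

## 2. Tools

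We use three known facts.

**Seshadri curves** [BS08, Proposition 1.1]. If $A$ is nef and big, then $\varepsilon(A,p)\le\sqrt{A^2}$. If the inequality is strict, then $\varepsilon(A,p)=A\cdot C/\operatorname{mult}_pC$ for some integral curve $C$.

**Adjunction.** Let $C\subset X$ be an integral curve of multiplicity $m$ at $p$. Its strict transform $\widetilde C$ on the blow-up of $p$ satisfies
$$-2\le 2p_a(\widetilde C)-2=C^2+K_X\cdot C-m(m-1).\tag{1}$$

**The logarithmic Miyaoka–Yau inequality** (Sakai [Sa], Miyaoka [Mi84]; the form below is a special case of [La, Theorem 0.1]). Let $\Delta$ be a reduced simple normal crossing divisor on a smooth projective surface $Z$. If a positive multiple of $K_Z+\Delta$ is effective, then
$$(K_Z+\Delta)^2\le3\,e(Z\setminus\Delta),\tag{2}$$
where $e$ is the topological Euler characteristic.

Using inequalities like (2) to bound canonical degrees of curves is a standard idea; see [La, Mi08]. It works here because a single blow-up turns the Seshadri curve into a curve of arithmetic genus at most one.

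## 3. Proof of Theorem A

Since $\varepsilon(A,p)<1\le\sqrt{A^2}$, an integral curve $C$ computes $\varepsilon(A,p)$. Put $d=A\cdot C$ and $m=\operatorname{mult}_pC$, so that $1\le d<m$. The Hodge index theorem gives $A^2C^2\le d^2$, and hence
$$r:=d^2-C^2\ge0 .$$

The first step is the argument of [BS08, BS11]. By (1), we have $m(m-1)\le d^2+d+2$. This fails for $m\ge d+2$, so $m=d+1$. Now (1) reads
$$2p_a(\widetilde C)+r+L\cdot C=2.\tag{3}$$
All three summands are nonnegative. From now on assume $m\ge3$, that is, $d\ge2$.

**Step 1: $L\equiv0$.** Suppose not. By (3), we have $C^2\ge d^2-2>0$. Since $L$ is nef and not numerically trivial, the index theorem gives $L\cdot C>0$ and $L\cdot A>0$. Hence $r\in\{0,1\}$. Then $C^2>d^2/2$, which forces $A^2=1$.

The integer $k=L\cdot A=A^2-K_X\cdot A$ is even, so $k\ge2$. The classes $\alpha=C-dA$ and $\beta=L-kA$ lie in the negative definite space $A^\perp$. They satisfy $-\alpha^2=r$ and $-\beta^2=k^2-L^2\le k^2$. By Cauchy–Schwarz,
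$$L\cdot C=kd+\alpha\cdot\beta\ge k(d-\sqrt r)\ge2(2-r)>2-r .$$
This contradicts (3). So $A\equiv K_X$, and $X$ is minimal of general type.

**Step 2: reduction to $K_X^2=1$ and $p_g\le1$.** We have $K_X^2(d^2-2)\le d^2$. If $K_X^2\ge2$, this forces $d=2$ and $K_X^2=2$, which is the first alternative of the theorem.

Now let $K_X^2=1$. If $p_g\ge2$, some $D\in|K_X|$ passes through $p$ (compare [Sz, §2.2]). Since $D\cdot C=d<m$, the curve $C$ is a component of $D$. As $K_X$ is nef, this gives $d\le K_X\cdot D=1$, a contradiction. Thus $p_g\le1$, and so $\chi:=\chi(\mathcal O_X)\le2$.

**Step 3: the bound on $m$.** Let $Y$ be the blow-up of $X$ at $p$. Then $K_Y^2=0$, so $e(Y)=12\chi$ by Noether's formula. Also $K_Y\cdot\widetilde C=d+m=2m-1$. Therefore
$$(K_Y+\widetilde C)^2=2m-3+2p_a(\widetilde C).$$

By (3), we have $p_a(\widetilde C)\le1$. So $\widetilde C$ is smooth rational, smooth elliptic, rational with one node, or rational with one ordinary cusp.

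Let $Z\to Y$ be the minimal log resolution of $\widetilde C$, and let $\Delta$ be the reduced total transform. Then $e(Z\setminus\Delta)=12\chi-e(\widetilde C)$. Blowing up a point of multiplicity $\mu$ of the reduced boundary lowers the square of the log canonical divisor by $(\mu-2)^2$. A node needs one blow-up, with $\mu=2$. A cusp needs three, with $\mu=2,2,3$. This gives the following table.

| $\widetilde C$ | $(K_Z+\Delta)^2$ | $e(Z\setminus\Delta)$ |
|---|---|---|
| smooth rational | $2m-3$ | $12\chi-2$ |
| smooth elliptic | $2m-1$ | $12\chi$ |
| nodal | $2m-1$ | $12\chi-1$ |
| cuspidal | $2m-2$ | $12\chi-2$ |

Since $Z$ is of general type, (2) applies. In every row it implies $2m\le36\chi+1$. Hence $m\le18\chi\le36$. ∎

## 4. From singular curves to smooth surfaces

For the examples, we first construct the Seshadri curve and then find a smooth surface containing it. We use two weighted projective spaces $\mathbb P$, each with a pair of degrees $(e_1,e_2)$.

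| $\mathbb P$ | coordinates | singular locus | $(e_1,e_2)$ | $V$ |
|---|---|---|---|---|
| $\mathbb P(1,2,2,3,3)$ | $w,x,y,u,v$ | $\{w=u=v=0\}\cup\{w=x=y=0\}$ | $(6,6)$ | $1$ |
| $\mathbb P(1,1,2,2,3)$ | $w,s,x,y,u$ | $\{w=s=u=0\}\cup\{w=s=x=y=0\}$ | $(4,6)$ | $2$ |

Here $V$ is $e_1e_2$ divided by the product of the weights. On the smooth locus $\mathbb P^\circ$, the sheaf $\mathcal O(1)$ is invertible. By adjunction, a smooth complete intersection $X\subset\mathbb P^\circ$ of type $(e_1,e_2)$ has ample canonical bundle $K_X=\mathcal O_X(1)$, with $K_X^2=V$. Both families are classical; for the first, see [Ca].

Let $f_1,f_2,h$ be forms of degrees $e_1,e_2,k$, with $k\le e_1$. For forms $q_i$ of degree $e_i-k$, put
$$X_q=\{f_1+q_1h=f_2+q_2h=0\}.$$
A point of a curve is called *planar* if its embedding dimension is at most $2$.

**Lemma.** *Assume the following.*

1. *The locus $\{f_1=f_2=0\}$ is contained in $\mathbb P^\circ$.*
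2. *The scheme $C=\{f_1=f_2=h=0\}$ is an integral curve. It has a planar point $o$ of multiplicity $m$, where $m(m-1)\ge k(k+1)V$.*
3. *Either, for each $i$, the forms of degree $e_i-k$ have no common zero on $\mathbb P^\circ$; or the general $X_q$ is a smooth surface along $\{w=0\}$.*

*Then the general $X=X_q$ is a smooth connected surface, $C\in|kK_X|$, and $\varepsilon(K_X,o)=kV/m$.*

*Proof.* Avoiding the singular locus of $\mathbb P$ is an open condition on $q$, and it holds for $q=0$. So the general $X_q$ lies in $\mathbb P^\circ$.

By adjunction,
$$p_a(C)=1+\tfrac12k(k+1)V\le1+\binom m2 .$$
The $\delta$-invariant of $o$ is at least $\binom m2$. Any other singular point therefore has $\delta=1$, so it is a node or a cusp. Thus all points of $C$ are planar.

Let $U=\mathbb P^\circ$ in the first case of hypothesis 3, and let $U=\{w\ne0\}$ in the second. At each point of $U$, the forms $q_1,q_2$ can take arbitrary values. By Bertini's theorem, the general $X_q$ is smooth of dimension two on $U\setminus\{h=0\}$.

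It remains to consider points of $X_q\cap\{h=0\}=C$ in $U$. At such a point the two equations have differentials $df_1+q_1\,dh$ and $df_2+q_2\,dh$. At a smooth point of $C$, these are independent because $df_1,df_2,dh$ are. At each of the finitely many singular points, $df_1,df_2,dh$ span a plane. So the two differentials are independent there for general $q$. Hence $X$ is smooth. It is connected because $C$ is an irreducible ample divisor on it.

The Seshadri quotient of $C$ at $o$ is $kV/m$. Any other integral curve $\Gamma$ through $o$ satisfies
$$kK_X\cdot\Gamma=C\cdot\Gamma\ge m\operatorname{mult}_o\Gamma .$$
So its quotient is at least $m/k$. By hypothesis 2, $m/k>kV/m$. ∎

We will also use that a complete intersection curve in $\mathbb P^\circ$ is Cohen–Macaulay. Hence it is integral as soon as it is irreducible and generically reduced.

## 5. Proof of Theorem B

### 5.1. The equations for part (a)

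The curves will be finite covers of a nodal cubic. Put
$$N=u^2-xu+x^3,$$
$$g_1=x,\quad g_2=u,\quad g_3=u-x^2,\quad g_4=g_3-xu,\quad g_5=g_4-u^2 .$$
Give $x,u$ the weights $2,3$. Then $N$ has degree $6$ and $g_j$ has degree $j+1$.

The cubic $\{N=0\}$ has normalization
$$x=t(1-t),\qquad u=t^2(1-t).$$
The two branches at its node correspond to $t=0$ and $t=1$. Substitution gives
$$g_j=t^j(1-t)\qquad(1\le j\le5).\tag{4}$$
Consequently the curve $\{g_j=0\}$ meets the affine cubic only at the origin, with intersection multiplicity $j+1$. Each curve $\{g_j=0\}$ is smooth at the origin.

Write $N'$ and $g_j'$ for the same polynomials in the variables $(y,v)$. For $3\le m\le6$, define
$$F=N'-g_{m-1},\qquad G=g'_{m-2}.$$
For $m=7$, define
$$F=N'+uv+yg_3-g_5,\qquad G=g_5'-y(u+g_3)-g_3-g_4-2uv .$$

Homogenize $N,F,G$ with $w$ to forms of degrees $6,6,m-1$ on $\mathbb P(1,2,2,3,3)$. We check the hypotheses of the Lemma for $(f_1,f_2,h)=(N,F,G)$ and $k=m-1$. The point $o$ is the origin of the chart $w=1$.

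In all five cases,
$$F\equiv N',\qquad G\equiv g'_{m-2}\pmod{(x,u)}.\tag{5}$$
In particular, on $\{w=x=u=0\}$ we have $F=v^2+y^3$, and
$$G=y,\ \ v,\ \ -y^2,\ \ -yv,\ \ -v^2\qquad\text{for } m=3,4,5,6,7.\tag{6}$$

At a singular point of $\mathbb P$, the equation $N=0$ forces $x=u=0$. Then $F=0$ forces $y=v=0$, which is impossible. This proves hypothesis 1.

### 5.2. The singularity at $o$

The linear part of $F$ at $o$ is $-u$. The linear part of $G$ is $y$ if $m=3$, is $v$ if $4\le m\le6$, and is $v-2u$ if $m=7$. So $S=\{F=G=0\}$ is a smooth surface near $o$.

Factor $N=n_0n_1$ analytically, where $n_i$ defines the branch at $t=i$. We may take the linear parts of $n_0$ and $n_1$ to be $u$ and $u-x$. Put $C_i=S\cap\{n_i=0\}$. The linear parts of $F,G,n_1$ are independent, so $C_1$ is a smooth curve germ.

We claim that $C_0$ is a curve germ of multiplicity $m-1$. The smooth threefold $\{n_0=0\}$ has local coordinates $t,y,v$, and (4) holds on it. We compute the order of $F$ on the smooth surface $\{G=0\}$ inside this threefold.

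*The case $m\le6$.* This surface is the product of the $t$-line and the curve $\{g'_{m-2}=0\}$. Let $z$ be a local parameter on that curve. By (4), $N'$ has order $m-1$ in $z$. Hence
$$F=cz^{m-1}-t^{m-1}+(\text{higher order terms}),\qquad c\ne0,$$
as claimed.

*The case $m=7$.* The equation $G=0$ reads
$$v=y^2+yv+v^2+y(t^2-t^4)+t^3-t^5+2(t^2-t^3)v .$$
Its solution is $v=v_2+v_3+v_4+\cdots$, with $v_i$ homogeneous of degree $i$ in $(t,y)$, and
$$v_2=y^2,\qquad v_3=y^3+t^2y+t^3,\qquad v_4=2y^4+3t^2y^2+t^3y .$$
Substitute this into
$$F=v^2-yv+y^3+(t^2-t^3)v+y(t^3-t^4)-t^5+t^6 .$$
There are no terms of degree less than $3$. The terms of degrees $3$, $4$ and $5$ are
$$\begin{aligned}
&-yv_2+y^3=0,\\
&v_2^2-yv_3+t^2v_2+t^3y=0,\\
&2v_2v_3-yv_4+t^2v_3-t^3v_2-t^4y-t^5=0 .
\end{aligned}$$
So $F$ has order at least $6$. By (4) and (5), its restriction to $t=0$ has order exactly $6$. This proves the claim.

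On the smooth surface $S$ we have $C=C_0+C_1$ near $o$. Thus $o$ is a planar point of $C$ of multiplicity $m$.

### 5.3. Integrality

By (6), the coordinates $w,x,u$ have no common zero on $C$. They therefore define a finite morphism $\rho$ from $C$ to the irreducible curve $\{N=0\}\subset\mathbb P(1,2,3)$. Every component of $C$ has dimension at least one. So every component is a curve and maps onto $\{N=0\}$.

By (4) and (5), the only point of $C$ over the node is $o$. Since $\rho$ is proper, every component of $C$ contains a curve germ at $o$ lying over the branch $\{n_1=0\}$. The only such germ is the smooth germ $C_1$. Hence $C$ is irreducible.

Along $C_1\setminus\{o\}$ the function $n_0$ is a unit, so $C$ is reduced there. Thus $C$ is integral. Since $m(m-1)=k(k+1)$, hypothesis 2 holds.

### 5.4. Hypothesis 3

For $m=3,4,5,7$, the degree $6-k$ equals $4,3,2,0$ respectively. In each of these degrees the forms have no common zero on $\mathbb P^\circ$.

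For $m=6$ we have $q_i=c_iw$ with constants $c_i$, and we check smoothness along $w=0$. There the equations of $X_q$ are
$$u^2+x^3=0,\qquad v^2+y^3+u^2=0 .$$
The Jacobian matrix with respect to $(w,x,u,y,v)$ is
$$\begin{pmatrix}-xu-c_1yv&3x^2&2u&0&0\\ *&0&2u&3y^2&2v\end{pmatrix}.$$
At a solution, either $xu\ne0$, or $x=u=0$ and $yv\ne0$. If $c_1\ne0$, the matrix has rank two in both cases.

The Lemma now gives a smooth surface with $K_X$ ample, $K_X^2=1$ and $\varepsilon(K_X,o)=(m-1)/m$, for each $3\le m\le7$. This proves (a).

### 5.5. Part (b)

In $\mathbb P(1,1,2,2,3)$ take
$$f_1=wu-y^2,\qquad f_2=u^2-wxu+x^3,\qquad h=s .$$
Hypothesis 1 is immediate. Hypothesis 3 holds because neither the cubics $w^3,s^3,u$ nor the quintics $w^5,s^5,xu,yu$ have a common zero on $\mathbb P^\circ$.

The scheme $C$ has a single point on $\{w=0\}$. In the chart $w=1$ it is the plane curve
$$x^3-xy^2+y^4=0 .$$
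This polynomial is irreducible, being a sum of coprime forms of consecutive degrees. The origin $o$ is an ordinary triple point.

The Lemma applies with $k=1$, $V=2$ and $m=3$. It gives $C\in|K_X|$ and $\varepsilon(K_X,o)=2/3$. In particular $K_X\cdot C=2$ and $p_a(C)=3$, as Question 2 requires. ∎

## 6. Proof of Theorem C

**Finiteness and the gap.** Suppose $1<\varepsilon(K_X,p)<\sqrt2$. Then $K_X^2\ge2$, so $\varepsilon(K_X,p)=d/m$ is computed by a curve of canonical degree $d$ and multiplicity $m$. By (1) and the index theorem,
$$m(m-1)-2\le\tfrac12d^2+d.\tag{7}$$
If $d/m\le t<\sqrt2$, then (7) bounds $m$, and hence $d$, in terms of $t$. Together with Theorem A, this shows that $\Sigma\cap[0,t]$ is finite.

Suppose $d/m<8/7$. Since $d\ge m+1$, we get $m>7$. On the other hand, substituting $d<8m/7$ in (7) gives
$$0>17m^2-105m-98=(m-7)(17m+14).$$
This is a contradiction, so $\Sigma\cap(1,8/7)=\emptyset$.

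**The value $8/7$.** In $\mathbb P(1,1,2,2,3)$ take
$$f_1=w^2x-y^2-ws^3,\qquad f_2=u^2-x^3,\qquad h=wu-xy-x^2-s^4 .$$
Hypothesis 1 of the Lemma is immediate. So is hypothesis 3, since the degrees $e_i-k$ are $0$ and $2$.

The coordinates $w,x,u$ have no common zero on $C$. So $C$ is finite over the curve $\{u^2=x^3\}\subset\mathbb P(1,2,3)$. Hence $C$ is a complete intersection curve, with $\deg\mathcal O_C(1)=4\cdot6\cdot4/12=8$.

In the chart $w=1$, the three equations are satisfied by
$$s=\frac{t^3(2t^4-t+2)}{(1+t^4)^2},\qquad x=s^2t^2,\qquad u=s^3t^3,\qquad y=st-\frac{s^2(1+t^4)}{t^2}.$$
Indeed, the last three formulas give $f_2=h=0$ and
$$f_1=s^3\left(\frac{2(1+t^4)}{t}-1-\frac{s(1+t^4)^2}{t^4}\right),$$
which vanishes by the first.

Since $t=u/(sx)$, these formulas parametrize a component of $C$ birationally. The rational function $s/w$ has degree $8$ on this component, so $\mathcal O(1)$ has degree at least $8$ on it. It is therefore the only component, and it has multiplicity one. Thus $C$ is integral.

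Near the origin $o$, the surface $\{f_1=h=0\}$ is the graph
$$x=y^2+s^3,\qquad u=xy+x^2+s^4$$
over the $(s,y)$-plane. On this graph,
$$f_2=-s^3x^2+2xy(x^2+s^4)+(x^2+s^4)^2 .$$
The lowest-order term is $y^3(2y^4-s^3y+2s^4)$. So $o$ is a planar point of multiplicity $7$.

Since $7\cdot6\ge4\cdot5\cdot2$, the Lemma applies with $k=4$, $V=2$ and $m=7$. It gives $\varepsilon(K_X,o)=8/7$. ∎

## 7. Proof of Theorem D

**Necessity.** Since $t<\sqrt{K_X^2}$, a curve $C$ computes $\varepsilon(K_X,p)$. Let $m$ be its multiplicity at $p$, and let $d=K_X\cdot C\le tm$. By (1), it suffices to show $C^2\le0$. Suppose instead that $C^2\ge1$. The index theorem gives $K_X^2\le t^2m^2/C^2$.

If $m\le t+3$, then $K_X^2\le t^2(t+3)^2$. If $m>t+3$, then (1) gives
$$C^2\ge m^2-m-2-tm\ge m(m-t-2)\ge\frac{m^2}{t+3},$$
so $K_X^2\le t^2(t+3)$. Both cases contradict the hypothesis.

**Existence.** We place the desired curve in a fibre, as in Miranda's examples [PAG, §5.2] and the example with large $K_X^2$ in [BS08]. Let $d,m$ be positive integers such that
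$$j:=d-m(m-1)+2\ge0 .$$

Choose an integral plane curve $C$ of degree $m+1$ with an ordinary point $p$ of multiplicity $m$. Then $p_a(C)=\binom m2$. Form a curve $F_0$ by attaching $j$ smooth elliptic curves to $C$, each by one node, at distinct smooth points other than $p$. The dualizing sheaf of $F_0$ has degree $d$ on $C$ and degree $1$ on each elliptic curve. So it is ample, and $g:=p_a(F_0)\ge2$.

A connected reduced projective curve with planar singularities has a one-parameter smoothing with smooth total space. Indeed, there are no local-to-global obstructions to deforming it, so each local equation $\varphi=0$ can be deformed to $\varphi=\tau$.

Compactify such a smoothing of $F_0$ and pass to the relatively minimal model. This leaves $F_0$ unchanged, because its dualizing sheaf is ample. We obtain a relatively minimal fibration $S\to B$ of genus $g$ having $F_0$ as a fibre. By Arakelov's theorem, $K_{S/B}$ is nef (see [Be]).

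Let $B'\to B$ be a double cover, branched only at points with smooth fibres. Its genus $b$ can be made arbitrarily large. The surface $X=S\times_BB'$ is smooth and has a fibre isomorphic to $F_0$. We regard $C$ and $p$ as lying in this fibre. If $\Phi$ denotes the class of a fibre, then
$$K_X\equiv K_{X/B'}+(2b-2)\Phi ,$$
and $K_{X/B'}$ is nef. So for $b\ge2$ the divisor $K_X$ is nef, and $K_X^2\ge2(2b-2)(2g-2)$.

The curve $C$ has Seshadri quotient $d/m$ at $p$. Every other integral curve $\Gamma$ through $p$ is horizontal, so
$$K_X\cdot\Gamma\ge(2b-2)\,\Phi\cdot\Gamma\ge(2b-2)\operatorname{mult}_p\Gamma .$$
Hence $\varepsilon(K_X,p)=d/m$ for all large $b$, and $K_X^2\to\infty$ as $b\to\infty$. ∎
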